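\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Real}{Real}

\begin{document}

\title[Universality of Boundary Solutions of the CYBE]{Universality of Boundary
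Solutions of the Classical Yang-Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerstenhaber and Giaquinto asked whether the solutions of the classical
Yang-Baxter equation that are limits of Belavin-Drinfeld $r$-matrices have a
constructive classification like that of Belavin and Drinfeld. We show that they
do not. Every irreducible variety defined over $\overline{\Q}$ is stably
birational to an irreducible component of the variety of boundary solutions, for
every simple Lie algebra of sufficiently large rank. Hence in large rank no
finite or countable list of normal forms depending rationally, or even
meromorphically, on free parameters describes the boundary solutions. Moreover,
the absolute Galois group of $\Q$ acts faithfully on the set of components, taken
over all ranks. The proof encodes a plane configuration of points and lines in a
degeneration of the standard $r$-matrices from which the configuration can be
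recovered.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We work over $\C$. Let $\g$ be a simple Lie algebra of rank $\ell$, and let $G$ be
a connected group with Lie algebra $\g$. For $r\in\g\wedge\g$ put
\[
\langle r,r\rangle:=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].
\]
The classical Yang-Baxter equation (CYBE) is $\langle r,r\rangle=0$, and the
modified equation (MCYBE) asks that $\langle r,r\rangle$ be a nonzero invariant.
We write $\mathcal C$ and $\M$ for their solution sets in $\PP(\g\wedge\g)$.

Belavin and Drinfeld \cite{BD} found all solutions of the MCYBE. Up to the action
of $G$ there are finitely many families. Each is indexed by a combinatorial
triple and given by an explicit formula, with a parameter ranging over an affine
space. Nothing of the kind is available for the CYBE, which is satisfied by every
element of $\fa\wedge\fa$ whenever $\fa\subseteq\g$ is abelian.

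Gerstenhaber and Giaquinto \cite{GG} therefore singled out the closed subvariety
\[
\partial\M:=\overline{\M}\setminus\M=\overline{\M}\cap\mathcal C
\]
of \emph{boundary solutions}, and asked for a constructive classification of
these. There was reason for hope. For $\fsl_n$ the dimension of $\partial\M$ has
order $n^2$, while that of $\mathcal C$ has order $n^4$, so most of the abelian
examples are excluded. The first boundary solutions found also reflect the
combinatorics of triples closely. The Cremmer-Gervais $r$-matrix of type $(i,n)$
was conjectured in \cite{GG} to degenerate to a solution carried by a maximal
parabolic subalgebra. This was proved there for $i=1$, and by Johnson \cite{J2}
for $n\equiv\pm1\pmod i$ and for $(i,n)=(5,12)$. The prospect of describing all
of $\partial\M$ in the manner of Belavin and Drinfeld is raised again in
\cite{GG2,Gi,J1,J2}.

We show that no such description exists, and we determine which varieties occur
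as components of $\partial\M$. Two irreducible varieties are \emph{stably
birational} if they become birational after multiplication by suitable affine
spaces. By a \emph{family of normal forms} we mean a subset of $\PP(\g\wedge\g)$
of the form
\[
\{[g.\psi(z)]\mid g\in G,\ z\in\C^k,\ \psi(z)\neq0\},
\]
where $\psi:\C^k\to\g\wedge\g$ is holomorphic and not identically zero. Since
denominators can be cleared, this includes all formulas that are rational,
trigonometric or elliptic in their parameters. The space $\M$ is a finite union
of such families.

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item Let $Y$ be an irreducible variety defined over $\overline\Q$. There is an
integer $n$ such that, for every simple Lie algebra $\g$ of rank $\ell\geq n$, the
variety $\partial\M$ has an irreducible component stably birational to $Y$. This
component has the largest possible dimension, $\dim\g-\ell+\binom{\ell}{2}-1$.

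\item If the rank of $\g$ is sufficiently large, then $\partial\M$ is not a union
of finitely or countably many families of normal forms.

\item Every element $\sigma\neq1$ of $\operatorname{Gal}(\overline\Q/\Q)$ moves an
irreducible component of $\partial\M$ whenever the rank of $\g$ is sufficiently
large in terms of $\sigma$.
\end{enumerate}
\end{maintheorem}

In a Chevalley basis $\partial\M$ is defined over $\Q$, so its components are
defined over $\overline\Q$. The hypothesis on $Y$ in part (1) is therefore
necessary. In contrast with part (3), every Belavin-Drinfeld component of $\M$ is
defined over $\Q$.

The proof never requires us to show that a solution is \emph{not} a boundary
solution. The Belavin-Drinfeld classification bounds $\dim\partial\M$, so any
irreducible family of boundary solutions that attains the bound is dense in a
component. In Section \ref{towards} we attach to a plane configuration a flag
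$F_0\subset F_1\subset\C^n$ in special position with respect to the diagonal
matrices, and we degenerate the standard $r$-matrices along this flag. The limit
remembers the configuration. It also remembers the direction from which the
special flag was approached, and these directions make up exactly for the
dimensions lost by specializing. The Main Theorem is deduced in Section
\ref{main}.

Our degeneration extends the maps $t^Hg$ of \cite{J2} by letting $g$ vary to
first order in $t$. Its effect on the diagonal matrices is a version, for
modules, of the degeneration of a set of points to a graded Artinian algebra, as
in \cite{Sh}. The plane configurations come from Mn\"ev's theorem \cite{Mn,La}.
The idea of transferring that theorem to other parameter spaces is the basis of
Vakil's work \cite{Va}. The closest analogue of our result that we know is the
construction of irrational components of Hilbert schemes of points by Farkas,
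Pandharipande and Sammartano \cite{FPS}, which uses different methods.

\section{Solutions of the MCYBE}

We recall the Belavin-Drinfeld classification in the form given in
\cite[Theorems 2.2 and 2.3]{GG}. Fix a Cartan subalgebra $\h$, a system of positive
roots, and suitably normalized root vectors with $(x_\rho,x_{-\rho})=1$. Put
\[
\gamma:=\sum_{\rho>0}x_\rho\wedge x_{-\rho}.
\]
For $\fsl_n$ we take $\gamma=\sum_{i<j}e_{ij}\wedge e_{ji}$.

A triple is an isometric bijection $\mathcal T:\mathcal S_1\to\mathcal S_2$ between
sets of simple roots such that each $\pi\in\mathcal S_1$ leaves $\mathcal S_1$
under iteration. Put $d:=\ell-|\mathcal S_1|\geq1$. The triple determines an
affine subspace $\beta(\mathcal T)\subseteq\h\wedge\h$ of dimension $\binom d2$,
and an element $\alpha$ which is a linear combination of tensors
$x_\rho\wedge x_{-\mathcal T^k\rho}$. The classification states that $\M$ is the
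union of the sets
\[
\M_{\mathcal T}:=\{[g.(\alpha+\beta+\gamma)]\mid g\in G,\ \beta\in\beta(\mathcal T)\}.
\]
For the empty triple, $\alpha=0$ and $\beta(\emptyset)=\h\wedge\h$.

\begin{lemma}\label{dimM}
We have $\dim\M\leq\nu(\g):=\dim\g-\ell+\binom\ell2$.
\end{lemma}

\begin{proof}
The tensor $\alpha+\beta+\gamma$ is annihilated by every $x\in\h$ such that
$\pi(x)=(\mathcal T\pi)(x)$ for all $\pi\in\mathcal S_1$. These $x$ form a space of
dimension at least $d$. Hence $\dim\M_{\mathcal T}\leq\dim\g-d+\binom d2$, and this
bound is nondecreasing in the positive integer $d$.
\end{proof}

\section{Solutions of the CYBE}

The \emph{carrier} of a solution $r$ of the CYBE is the subalgebra
$\{(\xi\otimes1)r\mid\xi\in\g^*\}$. By \cite[Theorem 4.1]{GG}, $\M$ is open in
$\overline\M$, and its complement is $\overline\M\cap\mathcal C$. The next two
lemmas will be used to construct boundary solutions and to recognize components.

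\begin{lemma}\label{limit}
Let $\Phi(t)\in G$ be given for small $t\neq0$. Suppose that, as $t\to0$, every
element of a subspace $\fa\subseteq\g$ is a limit of elements of $\Phi(t).\h$, and
that $t^k\Phi(t).\gamma\to\gamma_0$ for some $k$. Then
$\PP(\C\gamma_0+\fa\wedge\fa)\subseteq\overline\M$.
\end{lemma}

\begin{proof}
The closure of $\M_\emptyset$ contains $\PP(\C\gamma+\h\wedge\h)$ and all its
translates. Every element of $\C\gamma_0+\fa\wedge\fa$ is a limit of elements of
$\Phi(t).(\C\gamma+\h\wedge\h)$.
\end{proof}

\begin{lemma}\label{criterion}
Let $\mathcal P$ be an irreducible variety with $\dim\mathcal P\geq\nu(\g)-1$, and
let $\mathcal P\to\partial\M$ be an injective morphism. Then the closure of its
image is an irreducible component of $\partial\M$. This component has dimension
$\nu(\g)-1$ and is birational to $\mathcal P$.
\end{lemma}

\begin{proof}
Since $\M$ is open and dense in $\overline\M$, Lemma \ref{dimM} gives
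$\dim\partial\M\leq\nu(\g)-1$. In characteristic zero an injective morphism is
birational onto the closure of its image.
\end{proof}

\section{Towards a Proof of the Main Result}\label{towards}

Throughout this section we fix an irreducible variety $Y$ defined over
$\overline\Q$. We construct five objects: (1) a system of finite sets
$S_1,\dots,S_n$, (2) a variety $\D$ of configurations in $\C^7$, (3) a flag in
$\C^n$ for each general configuration, (4) a map $\Phi$ that degenerates along
this flag, and (5) a variety $\Omega$ that parametrizes the limits. We write
$[1,m]$ for $\{1,\dots,m\}$.

\subsection{The blocks $S_i$}

Consider a simple matroid of rank $3$. We call its elements \emph{points} and its
flats of rank $2$ \emph{lines}. Let $\Real$ be its realization scheme. This
parametrizes tuples in $\PP^2$, indexed by the points, for which the determinants
of the collinear triples vanish and the determinants of all other triples are
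invertible. We use the following form of Mn\"ev's theorem.

\begin{theorem}[{\cite[Th\'eor\`eme I.14]{La}, see also \cite[Theorem 9.8]{Ka}}]
Let $X$ be an affine scheme of finite type over $\mathbb Z$. There is a connected
matroid of rank $3$ such that $\Real/PGL_3$ is isomorphic to an open subscheme of
some $X\times\mathbb A^k$ that projects onto $X$.
\end{theorem}

Deleting repeated points, we may assume that the matroid is simple. Being
connected, it has four points with no three collinear, so
$\Real\cong PGL_3\times(\Real/PGL_3)$.

Replace $Y$ by a smooth affine open subset defined over a number field. Regard
this as a scheme over $\Q$, and let $X$ be a model of it over $\mathbb Z$. Then
$X_\C$ is the disjoint union of the conjugates of $Y$. We thus obtain a matroid,
fixed from now on, such that the complex scheme $\Real$ is smooth and has a
component stably birational to $Y$.

Let $h$ be the number of lines plus two, and fix an odd integer $m\geq2h+61$. Let
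$\Gamma$ be the tree on $[1,m]$ formed by the path $1,2,\dots,m-1$ and the edge
$\{3,m\}$. Its vertices have degree at most $3$, and it has no nontrivial
automorphism. Choose $h$ pairwise nonadjacent vertices and call them
\emph{special}. Two of them, $a_1$ and $a_2$, are the \emph{plane vertices}. The
other special vertices are identified with the lines of the matroid.

The following subsets of $[1,m]$ will be called \emph{blocks}:
\begin{itemize}
\item for each point of the matroid, the set consisting of $a_1$, $a_2$ and the
lines through that point (a \emph{marked block});
\item each two-element set that is not an edge of $\Gamma$ and is not contained in
a marked block.
\end{itemize}
Number the blocks $S_1,\dots,S_n$, in an order to be specified in Lemma
\ref{order}, and put $I_a:=\{i\mid a\in S_i\}$. Since a point is determined by two
lines through it, the definitions give:
\begin{enumerate}
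\item[(B1)] for $a\neq b$, the set $I_a\cap I_b$ is empty if and only if $\{a,b\}$
is an edge of $\Gamma$;
\item[(B2)] for each $i$ there are $a\neq b$ with $I_a\cap I_b=\{i\}$, and this
equality holds whenever $S_i=\{a,b\}$.
\end{enumerate}
We also have $n\geq\binom m2-\binom h2-m>7m$.

\subsection{The variety $\D$}

Let $W:=\C^7$, and let $R:=\C^n$ be the algebra of functions on $[1,n]$. A
\emph{datum} consists of two-dimensional subspaces $K_a\subset W^*$ and functions
$\mu_a\in R$ for $a\in[1,m]$, together with vectors $p_i\in W$ for $i\in[1,n]$.
Writing $W_a:=K_a^\perp\subset W$, we require that
\begin{equation}\label{datum}
p_i\in W_a\quad(i\in I_a),\qquad \mu_a(i)=0\quad(i\notin I_a),\qquad
\sum_a\mu_a=1.
\end{equation}
We also impose the following open conditions:
\begin{enumerate}
\item[(D0)] $K_a\cap K_b=0$ for $a\neq b$; the three-dimensional space
$\Pi:=W_{a_1}\cap W_{a_2}$ is not contained in $W_a$ for any line $a$; and the
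vectors $p_i$ attached to three noncollinear points of the matroid are linearly
independent.
\end{enumerate}
Let $\D\subset\Gr(2,W^*)^m\times R^m\times W^n$ be the locally closed subscheme
defined by \eqref{datum} and (D0).

\begin{lemma}\label{smooth}
The scheme $\D$ is smooth, and it has a component $\D_Y$ stably birational to $Y$.
\end{lemma}

\begin{proof}
Consider a datum over a local $\C$-algebra. Then $\Pi$ is a direct summand of rank
$3$ containing the marked vectors $p_i$. For a line $a$, some element of $K_a$
restricts to a surjective linear form on $\Pi$. Its kernel $\Pi_a$ is a summand of
rank $2$ that contains, and is spanned by, the marked $p_i$ with $i\in I_a$. So the
marked vectors define a point of the realization scheme in $\PP(\Pi)$.

Giving a datum is therefore equivalent to making the following successive
choices, subject to (D0):
\begin{enumerate}
\item the space $\Pi\in\Gr(3,W)$;
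\item a realization in $\PP(\Pi)$, and vectors representing its points;
\item the spaces $K_a$, which lie in $\Pi^\perp$ for a plane vertex, lie in
$\Pi_a^\perp$ for a line, and are otherwise arbitrary;
\item vectors $p_i\in W_a\cap W_b$ for the blocks $S_i=\{a,b\}$;
\item the functions $\mu_a$, which range over an affine space.
\end{enumerate}
As $\dim\Pi^\perp=4$ and $\dim\Pi_a^\perp=5$, a general choice in step (3) satisfies
(D0). Each step is a dense open subset of a Zariski locally trivial bundle. The
fibre is the product of $\Real$ and a torus in step (2), and a smooth rational
variety in the other steps.
\end{proof}

\begin{lemma}\label{general}
The data in $\D_Y$ with the following properties form a dense open subset
$\D^\circ$.
\begin{enumerate}
\item[(D1)] The conditions $i\in I_a$, $p_i\in W_a$ and $\mu_a(i)\neq0$ are
equivalent. No nonzero quadratic form on $W$ vanishes at every $p_i$.
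\item[(D2)] Let $c\in[1,m]$, and let $Q_a$ be a quadratic form on $W_a$ for each
$a\neq c$. If $\sum_{a\in S_i}\mu_a(i)Q_a(p_i)=0$ for all $i\notin I_c$, then every
$Q_a$ is zero.
\item[(D3)] The equations $\mu_a(i)y_b+\mu_b(i)y_a=0$, one for each block
$S_i=\{a,b\}$, have no nonzero solution $y\in\C^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are open and $\D_Y$ is irreducible, so we may satisfy them one at a
time.

(D1) Let $c\notin S_i$. If $S_i$ is marked, then $c$ is nonspecial or is a line
with $p_i\notin\Pi_c$. In both cases a general $K_c$ does not annihilate $p_i$.

If $S_i=\{a,b\}$, it suffices to arrange that $K_c\not\subset K_a+K_b$. When $c$ is
not a plane vertex, this holds because $K_c$ is general in a space of dimension at
least $5$. When $c$ is a plane vertex, $K_c$ is general in $\Pi^\perp$. One of $a,b$
is then not a plane vertex, so generically $K_a+K_b\neq\Pi^\perp$, and the claim
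follows.

A general choice of the $\mu_a$ has $\mu_a(i)\neq0$ for all $i\in I_a$. Finally,
there are $28$ disjoint blocks consisting of two nonspecial vertices. The
corresponding $p_i$ are general vectors of $W$, so they lie on no quadric.

(D2) Give each block one of its elements as its \emph{owner}. For a block
$\{a,b\}$, let the owner be $a$ if $b-a$ is congruent modulo $m$ to an element of
$[1,(m-1)/2]$. Let $\mu_a$ be the indicator function of the blocks owned by $a$.
Each $a\neq c$ owns at least $(m-1)/2-h-4\geq15$ blocks $\{a,b\}$ with $b$
nonspecial and $b\neq c$. These spaces $W_b$ can be chosen freely, so the
corresponding $p_i$ are general vectors of $W_a\cong\C^5$. The hypothesis says that
$Q_a$ vanishes at all of them, and hence $Q_a=0$.

(D3) Take $\mu_a(i)=\mu_b(i)=1/2$ whenever $S_i=\{a,b\}$. The equations become
$y_a+y_b=0$. Every vertex lies in a triangle of two-element blocks, so $y=0$.
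\end{proof}

The blocks are distinct proper subsets of $[1,m]$. Thus (D1) implies that any two
of the vectors $p_i$ are linearly independent.

\subsection{The flag $F_0\subset F_1$}

Fix a datum in $\D^\circ$. The $p_i$ span $W$ by (D1), so we may identify
$f\in W^*$ with the function $i\mapsto f(p_i)$. Let $F_0\subset R$ be the resulting
copy of $W^*$, and put
\[
U:=\sum_a\C\mu_a,\qquad F_1:=\sum_a\mu_aF_0.
\]
Then $1\in U$, so $F_0\subseteq F_1$. We also have $\mu_aK_a=0$.

\begin{lemma}\label{flag}
\leavevmode
\begin{enumerate}
\item\label{f1} Both sums above are direct, and $\mu_aF_0\cong W^*/K_a$. An element
of $U$, respectively $F_1$, that vanishes outside $I_c$ lies in $\C\mu_c$,
respectively $\mu_cF_0$. In particular, no nonzero element of $F_1$ is supported
in $I_a\cap I_b$ with $a\neq b$.
\item\label{f2} Let $x\in R$. Suppose that for each $f\in K_c$ the function $xf$
agrees outside $I_c$ with an element of $F_1$. Then $x$ agrees outside $I_c$ with an
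element of $U$.
\item\label{f3} We have $U=\{x\in R\mid xF_0\subseteq F_1\}$.
\item\label{f4} Let $x\in U$ be nonconstant. The space $\{f\in F_0\mid xf\in F_0\}$
equals $K_a$ if $x\in\C\mu_a+\C$. It has dimension at most $1$ if there is no such
$a$.
\item\label{f5} The products $\mu_a\mu_b$ span $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\sum\mu_af_a$ vanishes outside $I_c$, where $f_a\in W^*$. Choose
$f\in W^*$ lying in no $K_a$, and apply (D2) to the forms $ff_a|_{W_a}$. This gives
$f_a\in K_a$ for all $a\neq c$, which proves the assertions about $F_1$. Those about
$U$ follow on multiplying by $f$.

(2) Let $f,f'$ be a basis of $K_c$, and write $xf=\sum\mu_af_a$ and
$xf'=\sum\mu_af'_a$ outside $I_c$. Then $\sum\mu_a(f'f_a-ff'_a)$ vanishes outside
$I_c$. By (D2), $f'f_a=ff'_a$ on $W_a$ for every $a\neq c$. The forms $f,f'$ are
independent on $W_a$, because $K_a\cap K_c=0$. So there is a scalar $x_a$ with
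$f_a=x_af$ and $f'_a=x_af'$ on $W_a$. Outside $I_c$, the function
$x-\sum_{a\neq c}x_a\mu_a$ is therefore annihilated by both $f$ and $f'$. By (D1)
these have no common zero there.

(3) Suppose that $xF_0\subseteq F_1$. Choose $f,f'\in W^*$ that are independent on
every $W_a$ and vanish at no $p_i$. The argument for (2) now applies on all of
$[1,n]$, using (D2) for two different values of $c$, and gives $x\in U$. The reverse
inclusion is clear.

(4) Suppose that $f,f'$ are independent, and that $xf=f_1$ and $xf'=f'_1$ with
$f_1,f'_1\in F_0$. The quadratic form $f'f_1-ff'_1$ vanishes at every $p_i$, so it is
zero. Hence $f_1=sf$ and $f'_1=sf'$ for a scalar $s$. Write $x-s=\sum x_a\mu_a$. By
(1), we have $f,f'\in K_a$ whenever $x_a\neq0$. Since the $K_a$ meet pairwise in
zero and $x$ is nonconstant, exactly one $x_a$ is nonzero. Conversely
$\mu_aK_a=0$.

(5) This follows from (B2) and (D1).
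\end{proof}

In particular $\dim F_0=7$, $\dim F_1=5m$ and $\dim U=m$. By (B2) and part
\eqref{f1}, no standard basis vector $e_i$ of $R$ lies in $F_1$.

\subsection{The map $\Phi$}

Fix a decomposition $V:=\C^n=V_0\oplus V_1\oplus V_2$ with dimensions
\[
v_0=7,\qquad v_1=5m-7,\qquad v_2=n-5m,
\]
and identify $V_0$ with $W^*$. Let $H$ act as $j$ on $V_j$. For $X\in\fgl_n$, write
$X^{(j)}$ for its component in the $j$-eigenspace $\fu_j$ of $\operatorname{ad}H$.
Put $\fu:=\fu_1\oplus\fu_2$ and $\fu^-:=\fu_{-1}\oplus\fu_{-2}$. Note that
$\fu_2=\Hom(V_0,V_2)$ is central in $\fu$. For a space of matrices $\fa$, we write
$\fa^2$ for the span of the matrix products of two elements of $\fa$.

A \emph{framed datum} $\delta$ is a datum in $\D^\circ$ together with isomorphisms
$\phi_1:V_1\to F_1/F_0$ and $\phi_2:V_2\to R/F_1$. A \emph{lift} of $\delta$ is an
isomorphism $g:V\to R$ that restricts to the identification $V_0=W^*=F_0$, maps
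$V_1$ into $F_1$, and induces $\phi_1$ and $\phi_2$. For an endomorphism $x$ of $R$
put $\hat x:=g^{-1}xg$. This applies in particular to $x\in R$, acting by
multiplication, that is, as a diagonal matrix.

The component $\hat x^{(2)}$ is the map $F_0\to R/F_1$ induced by $x$. For $x\in U$
it vanishes, and $\hat x^{(1)}$ consists of the induced maps
$F_0\to F_1/F_0\to R/F_1$. So the spaces
\[
\fa_1:=\{\hat x^{(1)}\mid x\in U\},\qquad \fa_2:=\{\hat x^{(2)}\mid x\in R\}
\]
depend only on $\delta$. For $x,y\in U$ we have
$\hat x^{(1)}\hat y^{(1)}=\widehat{xy}{}^{(2)}$. Lemma \ref{flag} and the definition
of $F_1$ give
\begin{equation}\label{graded}
\fa_1\cong U/\C,\quad \fa_2\cong R/U,\quad \fa_1^2=\fa_2,\quad
\fa_1V_0=V_1,\quad \fa_2V_0=V_2.
\end{equation}

For $Z\in\fgl_n$ define $\lambda_Z\in\Hom(\fa_1,\fu_2/\fa_2)$ by
\[
\lambda_Z(\hat x^{(1)}):=[\hat x,Z]^{(2)}+\fa_2\qquad(x\in U),
\]
and let $N_\delta$ be the vector space of all the $\lambda_Z$. This space does not
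depend on the lift. Indeed, any other lift is $gk$ with $k\in1+\fu^-$, and
conjugation by $k$ does not change components of degree $2$. For
$\lambda\in N_\delta$ put
\[
\fa(\delta,\lambda):=\{X_1+X_2\mid X_1\in\fa_1,\ X_2\in\lambda(X_1)\}\subset\fu.
\]
This is an abelian subalgebra of dimension $n-1$. Finally, put
\[
\gamma_\delta:=\sum_{i<j}\hat e_{ij}^{\,(2)}\wedge\hat e_{ji}^{\,(2)}
\in\fu_2\wedge\fu_2,
\qquad
\Phi(t):=t^{-H}(1+tZ)^{-1}g^{-1}.
\]
The matrix $\Phi(t)$ is defined and invertible for small $t\neq0$. It acts on
$\fsl_n$ by conjugation, so we may rescale it to lie in $SL_n$.

\begin{proposition}\label{degeneration}
Let $\h\subset\fsl_n$ be the diagonal Cartan subalgebra. As $t\to0$, every element
of $\fa(\delta,\lambda_Z)$ is a limit of elements of $\Phi(t).\h$, and
$t^4\Phi(t).\gamma\to\gamma_\delta$.
\end{proposition}

\begin{proof}
We have $\Phi(t).x=t^{-H}(\hat x+t[\hat x,Z]+O(t^2))t^H$, and conjugation by
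$t^{-H}$ multiplies $\fu_j$ by $t^{-j}$. Hence
\[
t^2\Phi(t).x\to\hat x^{(2)}\quad(x\in\fgl_n),\qquad
t\,\Phi(t).x\to\hat x^{(1)}+[\hat x,Z]^{(2)}\quad(x\in U).
\]
Neither limit changes when a scalar is added to $x$, so $x$ may be taken
traceless.
\end{proof}

\begin{lemma}\label{order}
The blocks can be numbered so that $\gamma_\delta\notin\fa_2\wedge\fa_2$ for general
$\delta$.
\end{lemma}

\begin{proof}
The condition is open, so it suffices to treat one $\delta$. Renumbering the blocks
leaves $\fa_2$ unchanged and affects only the order used to define $\gamma_\delta$.

The maps $\hat e_{ij}^{\,(2)}:f\mapsto f(p_j)\phi_2^{-1}(e_i+F_1)$ span $\fu_2$, and
$\dim\fu_2=7(n-5m)>n$. So $\hat e_{ij}^{\,(2)}\notin\fa_2$ for some $i\neq j$. The
maps $\hat e_{ij}^{\,(2)}$ and $\hat e_{ji}^{\,(2)}$ have rank one and different
kernels, so their wedge product is nonzero and lies outside $\fa_2\wedge\fa_2$.
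Take an order in which these two blocks are adjacent, and the order obtained by
exchanging them. The two values of $\gamma_\delta$ differ by twice this wedge
product, so at least one of them is as required.
\end{proof}

We fix such a numbering.

\subsection{The variety $\Omega$}

The torus $T:=R^\times\times\C^\times$ acts freely on framed data. The element
$(\kappa,s)$ fixes $K_a$ and $\mu_a$, replaces $p_i$ by $\kappa(i)p_i$, and replaces
a lift $g$ by $\kappa gs^H$. It multiplies $\hat x^{(j)}$ by $s^{-j}$ for $x\in R$,
and it leaves $\fa_1$, $\fa_2$, $N_\delta$ and $\C\gamma_\delta$ unchanged. The next
proposition shows that the degeneration forgets nothing else.

\begin{proposition}\label{reconstruct}
Two framed data with the same subspace $\fa_1\subset\fu_1$ lie in the same
$T$-orbit.
\end{proposition}

\begin{proof}
We use primes for the second framed datum, and we put $M_a:=\hat\mu_a^{(1)}$. By
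Lemma \ref{flag}\eqref{f4}, the multiples of the $M_a$ are the only elements of
$\fa_1$ whose kernel on $V_0$ has dimension at least $2$. So there is a permutation
$\tau$ such that $M'_a$ is proportional to $M_{\tau(a)}$.

For $a\neq b$, Lemma \ref{flag}\eqref{f1} shows that $M_aM_b=0$ if and only if
$I_a\cap I_b=\emptyset$. By (B1), $\tau$ is an automorphism of $\Gamma$, so it is the
identity. Up to a scalar, the only linear relation among the $M_a$ is
$\sum M_a=0$, and likewise for the $M'_a$. Thus all the factors of proportionality
are equal. After acting by $\C^\times$, we may assume that $M'_a=M_a$ for every $a$.

Let $\pi:R\to V_2$ be the surjection with kernel $F_1$ given by $\phi_2^{-1}$. If
$I_a\cap I_b=\{i\}$, then
\begin{equation}\label{rankone}
M_aM_bf=\mu_a(i)\mu_b(i)f(p_i)\,\pi(e_i)\qquad(f\in V_0).
\end{equation}
By (B2), it follows that each $p'_i$ is proportional to $p_i$. After acting by
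$R^\times$, we may assume that $p'_i=p_i$, so that $F'_0=F_0$. Equation
\eqref{rankone} now gives $\pi'(e_i)=u(i)\pi(e_i)$ for a function $u\in R^\times$
satisfying
\begin{equation}\label{u}
u(i)\mu'_a(i)\mu'_b(i)=\mu_a(i)\mu_b(i)\qquad\text{whenever }I_a\cap I_b=\{i\}.
\end{equation}
Comparing the kernels of $\pi$ and $\pi'$ gives $uF'_1=F_1$. Hence $uU'=U$ by Lemma
\ref{flag}\eqref{f3}. The function $u\mu'_a\in U$ is supported in $I_a$, so
$u\mu'_a=u_a\mu_a$ for a nonzero scalar $u_a$. Summing over $a$ gives
$u=\sum u_a\mu_a$.

Now let $S_i=\{a,b\}$. Equation \eqref{u} becomes $u(i)=u_au_b$, that is,
\[
u_a\mu_a(i)+u_b\mu_b(i)=u_au_b\bigl(\mu_a(i)+\mu_b(i)\bigr).
\]
So $y_a:=u_a^{-1}-1$ solves the equations in (D3), and every $u_a$ equals $1$.
Therefore $u=1$, $\mu'_a=\mu_a$ and $\phi'_2=\phi_2$. We have $K'_a=K_a$, since this
is the kernel of $M_a$ on $V_0$. Finally $\phi'_1=\phi_1$, since both maps send
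$M_af$ to $\mu_af+F_0$ and the vectors $M_af$ span $V_1$.
\end{proof}

The next proposition supplies the dimension count. It says that $N_\delta$ is at
least as large as the codimension of our family of flags.

\begin{proposition}\label{normal}
For every framed datum, $\dim N_\delta\geq\dim\fu-\dim\D_Y+v_0^2$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the variety of flags of dimensions $7$ and $5m$ in $R$. The
morphism $\D^\circ\to\mathcal F$ that sends a datum to $(F_0,F_1)$ is constant on the
orbits of $GL(W)$, and this group acts freely. As $\D$ is smooth, the differential
of the morphism has rank at most $\dim\D_Y-v_0^2$.

We work over $\C[\eps]$ with $\eps^2=0$. For $Z\in\fu$, let $F_0^\eps\subset F_1^\eps$
be the images of $V_0[\eps]$ and $(V_0\oplus V_1)[\eps]$ under $g(1+\eps Z)$. This
identifies $\fu$ with the tangent space of $\mathcal F$. It suffices to prove that
every $Z\in\fu$ with $\lambda_Z=0$ lies in the image of the differential.

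Suppose that $\lambda_Z=0$. For each $a$ there is a function $\eta_a\in R$,
determined modulo $U$, such that
\begin{equation}\label{eta}
\hat\eta_a^{(2)}+[\hat\mu_a,Z]^{(2)}=0.
\end{equation}
This says that $(\mu_a+\eps\eta_a)F_0^\eps\subseteq F_1^\eps$. On $V_0=W^*$, the map
$g(1+\eps Z)$ is evaluation at certain vectors $p_i+\eps\dot p_i$. We write it as
$f\mapsto f+\eps\dot f$, where $\dot f(i)=f(\dot p_i)$. For $f\in K_a$ we have
$\mu_af=0$, and $F_1^\eps\cap\eps R=\eps F_1$. Hence
\begin{equation}\label{firstorder}
\eta_af+\mu_a\dot f\in F_1\qquad(f\in K_a).
\end{equation}

By Lemma \ref{flag}\eqref{f2}, we may change $\eta_a$ by an element of $U$ so that
it is supported in $I_a$. Summing \eqref{eta} over $a$ shows that $\sum\eta_a\in U$,
say $\sum\eta_a=\sum w_a\mu_a$. Replacing $\eta_a$ by $\eta_a-w_a\mu_a$, we may also
assume that $\sum\eta_a=0$.

For $f\in K_a$ we now have $\eta_af=0$. So \eqref{firstorder} and Lemma
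\ref{flag}\eqref{f1} give $\mu_a\dot f=\mu_af^\sharp$ for some $f^\sharp\in W^*$. The
form $f-\eps f^\sharp$ then vanishes at $p_i+\eps\dot p_i$ for all $i\in I_a$. Let
$K_a^\eps$ be the span of these forms as $f$ runs over a basis of $K_a$.

The collection $(K_a^\eps,\ \mu_a+\eps\eta_a,\ p_i+\eps\dot p_i)$ satisfies
\eqref{datum}, so it is a tangent vector to $\D$. The first member of its flag is
$F_0^\eps$. The second is a direct summand of rank $5m$ contained in $F_1^\eps$, and
hence equals $F_1^\eps$.
\end{proof}

The framed data form a Zariski locally trivial bundle over $\D^\circ$ with fibre
$GL(V_1)\times GL(V_2)$. We restrict to the dense $T$-stable open set on which
$\dim N_\delta$ is maximal and $\gamma_\delta\notin\fa_2\wedge\fa_2$. Since $T$ is a
torus acting freely, a smaller $T$-stable open set has the form $T\times\Sigma$ for
a locally closed subvariety $\Sigma$. The spaces $N_\delta$ form a vector bundle over
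$\Sigma$. Define
\[
\Omega:=\{(k,\delta,\lambda)\mid k\in1+\fu^-,\ \delta\in\Sigma,\ \lambda\in N_\delta\}.
\]
By Lemma \ref{smooth}, $\Omega$ is irreducible and stably birational to $Y$. We have
$\dim\Sigma=\dim\D_Y+v_1^2+v_2^2-(n+1)$, so Proposition \ref{normal} gives
\begin{equation}\label{dimOmega}
\dim\Omega\geq2\dim\fu+v_0^2+v_1^2+v_2^2-(n+1)=n^2-n-1.
\end{equation}

\section{Main Result}\label{main}

For $\omega=(k,\delta,\lambda)\in\Omega$ put
\[
\fa_\omega:=k.\fa(\delta,\lambda),\qquad \gamma_\omega:=k.\gamma_\delta,\qquad
E_\omega:=\C\gamma_\omega\oplus(\fa_\omega\wedge\fa_\omega).
\]
The sum is direct because $\fa(\delta,\lambda)\cap\fu_2=\fa_2$. So the spaces
$E_\omega$ form a vector bundle $E$ of rank $1+\binom{n-1}2$ over $\Omega$.

For $r\in E_\omega$, the projection of $k^{-1}.r$ to $\fu_1\wedge\fu_1$ lies in
$\fa_1\wedge\fa_1$. We call $r$ \emph{regular} if this projection is a nondegenerate
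element of $\fa_1\wedge\fa_1$. Since $\dim\fa_1=m-1$ is even, the regular elements
form a dense open subset of $E$.

\begin{lemma}\label{regular}
Let $r\in E_\omega$ be regular. Then $r$ solves the CYBE, and its carrier $\ff$
satisfies $\dim\ff^2V=n-5m$ and $\dim\ff^2V^*\leq7$. If $r$ is also a regular
element of $E_{\omega'}$, then $\omega'=\omega$.
\end{lemma}

\begin{proof}
The subalgebra $\fa(\delta,\lambda)+\fu_2$ is abelian, so $r$ solves the CYBE. The
space $k^{-1}.\ff$ lies in $\fu$ and projects onto $\fa_1$. By \eqref{graded},
\[
\ff^2=k.\fa_2,\qquad \ff^2V=kV_2,\qquad \ff V=k(V_1\oplus V_2).
\]
The assertions on dimensions follow, since $\fa_2\subset\Hom(V_0,V_2)$. Moreover $r$
determines the flag $kV_2\subset k(V_1\oplus V_2)$, and this flag determines
$k\in1+\fu^-$. We may therefore assume that $k=1$.

Let $\mathfrak c$ be the space of contractions $(\xi\otimes1)r$ with
$\xi(\fu_2)=0$. Such functionals annihilate $\gamma_\delta$, so
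$\mathfrak c\subseteq\fa(\delta,\lambda)$. By regularity, $\mathfrak c$ projects onto
$\fa_1$. Hence $\fa(\delta,\lambda)=\mathfrak c+\mathfrak c^2$ is determined by $r$.
This subalgebra determines $\fa_1$ and $\lambda$, and $\fa_1$ determines
$\delta\in\Sigma$ by Proposition \ref{reconstruct}.
\end{proof}

\begin{theorem}\label{component}
Let $Y$ and $n$ be as in Section \ref{towards}. Suppose that $\g=\fsl_n$, or that
$\g$ is simple of rank $\ell\geq n$. Then $\partial\M$ has an irreducible component of
dimension $\nu(\g)-1$ that is stably birational to $Y$.
\end{theorem}

\begin{proof}
First let $\g=\fsl_n$, and let $\mathcal P\subset\PP(E)$ be the open set of lines
spanned by regular elements. It is stably birational to $Y$. By Lemma \ref{limit},
Proposition \ref{degeneration} and Lemma \ref{regular}, it maps injectively into
$\partial\M$. By \eqref{dimOmega},
\[
\dim\mathcal P\geq n^2-n-1+\binom{n-1}2=\nu(\fsl_n)-1.
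\]
Lemma \ref{criterion} completes this case.

Now let $\ell\geq n$. Then $\g$ is classical, and we take $G$ to be a special linear,
special orthogonal or symplectic group. Embed $\fs:=\fsl(V)$ in $\g$ so that the
standard representation is $V\oplus V'$ in the first case and
$V\oplus V^*\oplus V'$ in the others, with $\fs$ acting trivially on $V'$. The
subgroup $L\subset G$ that preserves each summand is a Levi subgroup. Its Lie
algebra is $\fs\oplus\fz$, where the centralizer $\fz$ of $\fs$ is reductive of rank
$\ell-n+1$.

Let $\Theta$ be the variety of Cartan subalgebras of $\fz$. It is rational by a
theorem of Chevalley \cite{Ch}. Let $\Xi\subset G$ be the product of the unipotent
radicals of two opposite parabolic subgroups with Levi factor $L$. It is an affine
space of dimension $\dim G/L$, and it maps injectively to $G/L$. Over
$\Xi\times\Theta\times\Omega$, consider the vector bundle with fibres
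\[
E_{q,\ft,\omega}:=q.\bigl(\C\gamma_\omega\oplus
(\fa_\omega\oplus\ft)\wedge(\fa_\omega\oplus\ft)\bigr).
\]
Its rank is $1+\binom\ell2$. Its base is stably birational to $Y$ and has dimension
at least
\[
(\dim\g-\dim\fs-\dim\fz)+(\dim\fz-\ell+n-1)+(n^2-n-1)=\dim\g-\ell-1.
\]

We claim that $\PP(E_{q,\ft,\omega})\subseteq\partial\M$. The centralizer of $\ft$ in
$\g$ is the Levi subalgebra $\fs\oplus\ft$. Use the sum of $\ft$ and the diagonal
subalgebra of $\fs$ as a Cartan subalgebra of $\g$, and choose simple roots that
include those of $\fs$. The tensor $\gamma$ of $\g$ is then a nonzero multiple of that
of $\fs$ plus an $\fs$-invariant tensor. The invariant term disappears in the limit
of $t^4\Phi(t).\gamma$. So Lemma \ref{limit} and Proposition \ref{degeneration} place
$\PP(E_{q,\ft,\omega})$ in $\overline\M$. It lies in $\mathcal C$ because
$\fa(\delta,\lambda)+\fu_2+\ft$ is abelian. This proves the claim.

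Let $\mathcal P$ be the subset of the projectivized bundle consisting of the $[r]$
with two properties: the projection of $q^{-1}.r$ to $\fs\wedge\fs$ is a regular
element of $E_\omega$, and the carrier of $q^{-1}.r$ projects onto $\ft$. Both
conditions are open, and each can be satisfied. For the second, pair off the
vectors of a basis of $\ft$, and pair a remaining vector with a nonzero element of
$\fa_\omega$. Thus $\dim\mathcal P\geq\nu(\g)-1$. By Lemma \ref{criterion}, it remains
to show that $\mathcal P\to\partial\M$ is injective.

Suppose that $r$ arises from both $(q,\ft,\omega)$ and $(q',\ft',\omega')$. Every
element of the carrier of $q^{-1}.r$ is the sum of a nilpotent element of $\fs$ and an
element of $\ft$. Hence $q.\ft$ is the set of semisimple parts of the elements of the
carrier of $r$, and so $q.\ft=q'.\ft'$. Passing to the derived algebras of the
centralizers gives $q.\fs=q'.\fs$.

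Thus $w:=q^{-1}q'$ normalizes $\fs$ and carries a regular element of $E_{\omega'}$ to a
regular element of $E_\omega$. An outer automorphism of $\fs$ exchanges $V$ and $V^*$.
Since $n-5m>7$, Lemma \ref{regular} shows that $w$ acts on $\fs$ by an inner
automorphism. So $w$ preserves each $\fs$-isotypic component of the standard
representation, that is, $w\in L$. Therefore $q=q'$ and $\ft=\ft'$, and Lemma
\ref{regular} gives $\omega=\omega'$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is Theorem \ref{component}.

For part (2), let $Y$ be a curve of genus $2$ defined over $\Q$, and let $\mathcal Z$
be a component of $\partial\M$ stably birational to $Y$. Suppose that $\partial\M$ is
a countable union of families of normal forms. Each family has irreducible Zariski
closure, and $\mathcal Z$ is not a countable union of proper closed subsets. So one
of the families is Zariski dense in $\mathcal Z$. As $G$ is a rational variety, we
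obtain a meromorphic map from some $\C^k$ to $\mathcal Z$ with Zariski dense image.
After enlarging $k$, this gives a nonconstant meromorphic map from $\C^k$ to $Y$. Its
restriction to a general line contradicts Picard's theorem that a curve of genus
$2$ has no parametrization by meromorphic functions on $\C$.

For part (3), choose $j\in\overline\Q$ with $\sigma(j)\neq j$. Let $Y$ be an elliptic
curve with invariant $j$, and let $\mathcal Z$ be a component stably birational to
$Y$. Extending $\sigma$ to an automorphism of $\C$, we see that $\sigma(\mathcal Z)$
is stably birational to an elliptic curve with invariant $\sigma(j)$. Stably
birational elliptic curves are isomorphic, because the Albanese variety is a
stable birational invariant. Hence $\sigma(\mathcal Z)\neq\mathcal Z$.
\end{proof}

\section{Closing Remarks}

The non-boundary solutions found in \cite[Proposition 4.3]{GG} are carried by
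abelian algebras of nilpotent matrices. They are excluded from $\partial\M$ only
because the ambient Lie algebra is too small.

\begin{proposition}
Let $\ff\subset\fsl_n$ be an abelian subalgebra consisting of nilpotent matrices.
For all large $N$, every nonzero $r\in\ff\wedge\ff$ is a boundary solution for
$\fsl_N\supset\fsl_n$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_d$ be a basis of $\ff$. Since $\PP(\h\wedge\h)\subset\overline\M$,
it suffices to show that the tuple $(0\oplus x_j)$ is a limit of simultaneously
diagonalizable tuples in $\fsl_N$.

Let $z_j$ act on $\C^n$ as $x_j$. This module is a quotient of
$M:=(\C[z_1,\dots,z_d]/(z_1^n,\dots,z_d^n))^{\oplus n}$. The tuple acting on $M$ is a
limit of the required kind, as one sees by replacing $z_j^n$ with $z_j^n-t$. Choose a
basis of $M$ that begins with a basis of the kernel of $M\to\C^n$ in which the $z_j$
are strictly upper triangular. Let $k$ be the dimension of this kernel. Conjugating
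by $\operatorname{diag}(t^k,\dots,t,1,\dots,1)$ and letting $t\to0$ gives
$(0\oplus x_j)$. For $N>\dim M$, add a zero block.
\end{proof}

The proof of Lemma \ref{regular} also shows that $\fa_\omega$ determines $\omega$. By
\eqref{dimOmega}, these subalgebras fill out a divisor in the closure of the set of
Cartan subalgebras of $\fsl_n$, the variety of reductions of Iliev and Manivel
\cite{IM}. It is argued in \cite[Section 2.2]{IM} that the complement of the open
orbit in this variety is the closure of a single orbit. That argument passes from a
limit of elements to a limit of their centralizers, a step which is justified only
for subalgebras containing a regular matrix. Ours contain none. An analogous
divisor, formed by algebras with Hilbert function $(1,5,4)$, is known in the
smoothable component of the Hilbert scheme of ten points in $\mathbb A^5$; see
\cite[Lemma 2.3]{Er}.

The general solution in each of our components has an abelian carrier. The Main
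Theorem therefore places no obstacle in the way of classifying boundary solutions
with restricted carriers, such as the parabolic ones studied in \cite{GG,J2}. We
have made no attempt to minimize $n$, and we do not know the smallest rank in which
$\partial\M$ has a component that is not unirational.

\end{document}
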